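\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbf X}

\title{The Memory Complexity of the Schwinger--Dyson Kernel:\\ An Exponential Quantum Advantage on Streamed Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the memory needed to evaluate the Schwinger--Dyson kernel of a path that arrives as a stream. For planar walks with $n$ steps, a quantum algorithm that reads the walk once estimates the kernel to any fixed accuracy with $O(\log n)$ qubits. For error $1/3$ this order is optimal, and every classical randomised algorithm that reads the walk $P$ times needs at least $n^c/P$ bits, where $c>0$ is an absolute constant. The separation requires no complexity-theoretic assumption.

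The lower bounds rest on a structural theorem: the kernel contains every orthogonal group at polynomial cost. Each element of $SO(m)$ is encoded by a planar path of length polynomial in $m$, and the kernel of any concatenation of these paths approximates the normalised trace of the corresponding matrix product.

Conversely, Gaussian matrices of dimension polynomial in the $p$-variation approximate the kernel of any geometric $p$-rough path. The quantum algorithm therefore extends to arbitrary roughness, with memory independent of the number of samples.
\end{abstract}

\section{Introduction}

Rough path theory describes a stream of data through its effect on differential equations. Given bounded self-adjoint operators $B_1,\dots,B_d$ and a geometric rough path $\X$ in $\mathbb R^d$, the solution of
\[
dZ=iZ\sum_{a=1}^d B_a\,d\X^a,\qquad Z_0=1,
\]
is a unitary operator, called the development of $\X$. It can be updated as the increments arrive. Random developments in $U(N)$ give kernels, and hence maximum mean discrepancies, on path space \cite{CL16,LLN23}. Cass and Turner \cite{CT24} showed that, for Wigner matrices, the expected normalised trace of the development converges as $N\to\infty$ to the solution of the Schwinger--Dyson kernel equation
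\begin{equation}\label{eq:SD}
K(s,t)=1-\int_s^t\int_s^r K(s,u)K(u,r)\,\langle dX_u,dX_r\rangle .
\end{equation}
Cass, Crisan, Iannucci and Turner \cite{CCIT26} extended \eqref{eq:SD} to geometric $p$-rough paths for every $p$, proved that it is well posed, and designed a numerical scheme.

Equation \eqref{eq:SD} couples each time to all earlier times, and on a grid of $Q$ points the scheme of \cite{CCIT26} stores of order $Q^2$ values. Matrix developments need no such table but, as pointed out in \cite{CT24}, they move the difficulty to the choice of a sufficiently large $N$. Crew, Salvi, Turner, Cass and Jacquier \cite{CSTCJ25} proposed to hold the development in a register of qubits. Two questions remain. Can the kernel be evaluated from a small running summary of the path? Does a quantum register do provably better than every classical method?

We show that a summary of logarithmic size exists if it is quantum, and does not exist if it is classical. For planar walks with $n$ steps and additive error $1/3$, Theorems~\ref{thm:upper} and~\ref{thm:lower} give
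\begin{equation}\label{eq:separation}
\text{quantum memory}=\Theta(\log n),\qquad \text{classical memory}\ge n^c .
\end{equation}
The classical bound applies to all algorithms, whatever their running time, and is divided by at most $P$ if the path may be read $P$ times.

The main step is to identify what the kernel can express. Write $K(X)$ for the value of \eqref{eq:SD} on the whole time interval, and $*$ for concatenation. Theorem~\ref{thm:simulation} assigns to each $O\in SO(m)$ a planar path $\Gamma(O)$, of length polynomial in $m/\eta$, such that
\begin{equation}\label{eq:simulation_intro}
\Big|K\big(\Gamma(O_1)*\dots*\Gamma(O_k)\big)-\frac1m\Tr(O_1\cdots O_k)\Big|\le k\eta
\end{equation}
for all $k$ and all $O_1,\dots,O_k$. Thus one fixed kernel on planar paths reproduces the normalised trace on every orthogonal group. The proof starts from the observation that averaged commutators with fresh semicircular variables turn a development $g$ into the generator $g-g^*$. Two applications of this device produce a system of matrix units.

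Our work draws on three lines of research. The first is the comparison of Gaussian matrices with their free limit. Corrections of order $N^{-2}$ that grow with the fourth power of the degree or frequency are known from \cite{CGP22,CGvH24}, and a genus expansion for developments is derived in \cite{ACC26}. Section~\ref{sec:GUE} adapts the interpolation method of \cite{CGP22,BBvH23} to rough drivers. The second is the one-clean-qubit model \cite{KL98}. The circuit we use is the trace estimation circuit applied to this kernel in \cite{CSTCJ25}, with different matrices. The third is communication complexity. We use the lower bound of Arunachalam, Girish and Lifshitz \cite{AGL23} for the trace of a product of four matrices, which builds on a problem of Klauck and Lim \cite{KL21}.

Exponential quantum savings in streaming memory were first found for specially constructed problems \cite{LG06,GKKRW07}. They are now known for natural ones, including a graph problem \cite{KPV24} and several learning tasks \cite{Zhao26}. Classical sketches of truncated signatures are studied in \cite{LO17}. We know of no earlier memory lower bound for the Schwinger--Dyson kernel, and of no earlier proof of a quantum advantage for it.

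Two limits of the result should be stated. The exponent $c$ that our proof gives is small, and we do not determine its best value. Also, memory here means the information retained about the input. The quantum algorithm uses matrices that are fixed before the stream is read and are not counted, and we obtain them by a probabilistic argument. The classical lower bound allows fixed data of unlimited size.

\paragraph{Outline of the paper}
Section~\ref{sec:prelim} reviews developments, semicircular variables and streaming algorithms. In Section~\ref{sec:GUE} we bound the matrix dimension needed to approximate the kernel of a rough path. Section~\ref{sec:groups} proves \eqref{eq:simulation_intro}. In Section~\ref{sec:memory} we describe the quantum algorithm and prove the lower bounds. Two elementary estimates on the semicircle law are proved in the appendix.

\section{Preliminaries for developments and streaming algorithms}\label{sec:prelim}

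We write $\tr$ for the normalised trace of a matrix and $\Tr$ for the usual trace. The constant $C$ may change from line to line. In statements about rough paths it depends only on $p$ and $d$, and elsewhere it is absolute.

\subsection{Review of rough path developments}

Fix $p\ge1$, and set $\kappa=\lfloor p\rfloor$ and $\theta=(\kappa+1)/p>1$. Let $\X$ be a geometric $p$-rough path in $\mathbb R^d$ on $[0,T]$, with a control $\omega$ such that $\|\X^{(k)}_{s,t}\|\le\omega(s,t)^{k/p}$ for $k\le\kappa$. By Lyons' extension theorem \cite{LCL07}, level $k$ of the signature $S(\X)_{s,t}$ has norm at most $C^k\omega(s,t)^{k/p}/(k/p)!$.

For a tuple $B$ of bounded self-adjoint operators, put $\|B\|=\max_a\|B_a\|$ and
\[
Z^B(\X)_{s,t}=\sum_{I}i^{|I|}B_I\,S^{(I)}(\X)_{s,t},\qquad B_{a_1\cdots a_k}=B_{a_1}\cdots B_{a_k}.
\]
The series converges in norm. It is multiplicative in $(s,t)$, and it is unitary because $\X$ is a limit of smooth paths. We abbreviate $Z^B(\X)_{0,T}$ to $Z^B(\X)$.

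Each increment $\X_{s,t}$ is the step-$\kappa$ signature of a Lipschitz path of length at most $C\omega(s,t)^{1/p}$, namely a Carnot--Carath\'eodory geodesic \cite[Chapter 7]{FV10}. For a partition $\mathcal P=(t_j)$, let $X^{\mathcal P}$ be the concatenation of these geodesics, and put
\[
\delta(\mathcal P)=\sum_j\omega(t_j,t_{j+1})^\theta .
\]

\begin{lemma}\label{lem:geodesic}
For every $B$ and $\mathcal P$, we have $\|Z^B(\X)-Z^B(X^{\mathcal P})\|\le C\|B\|^{\kappa+1}\delta(\mathcal P)$.
\end{lemma}

\begin{proof}
Consider one interval of $\mathcal P$, and put $r=\|B\|\,\omega(t_j,t_{j+1})^{1/p}$. The two series agree up to level $\kappa$. If $r\le1$, factorial decay bounds both tails by $Cr^{\kappa+1}$. If $r>1$, the two unitaries differ by at most $2\le2r^{\kappa+1}$. Errors in a product of unitaries add, so we may sum over $j$.
\end{proof}

\subsection{Review of free semicircular variables}

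Let $(\mathcal M,\tau)$ be the tracial von Neumann algebra generated by freely independent standard semicircular variables $s_1,s_2,\dots$, and put $\|y\|_2=\tau(y^*y)^{1/2}$. Each $s_j$ has norm $2$ and density $\rho(x)=(2\pi)^{-1}\sqrt{4-x^2}$. The Schwinger--Dyson kernel is
\[
K(\X)=\tau\big(Z^s(\X)\big).
\]
This is the signature series which is shown in \cite{CCIT26} to be the unique solution of \eqref{eq:SD}, evaluated at $(0,T)$. It is real, since odd moments vanish. The kernel of two paths is $\tau(Z^s(\X)Z^s(\mathbf Y)^*)=K(\X*\overleftarrow{\mathbf Y})$.

We use the following moment formula \cite[Theorem 14.4]{NS06}. Let $b_1,b_2,\dots$ be free standard semicircular variables, free from the algebra generated by $y_1,\dots,y_k$. Then
\begin{equation}\label{eq:moments}
\tau(y_1b_{r_1}y_2b_{r_2}\cdots y_kb_{r_k})=\sum_{\sigma}\ \prod_{F}\tau\Big(\prod_{j\in F}y_j\Big).
\end{equation}
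Here the factors are placed around a circle, and $\sigma$ runs over the non-crossing pairings of the $b$'s that join only equal indices. The chords of $\sigma$ cut the disc into $k/2+1$ regions $F$, and the $y_j$ in each region are multiplied in cyclic order.

Duhamel's formula gives, for skew-adjoint $H,H'\in\mathcal M$,
\begin{equation}\label{eq:duhamel}
\|e^{H}-e^{H'}\|_2\le\|H-H'\|_2 .
\end{equation}
The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:phi}
The real even function $\phi(t)=\tau(e^{its_1})$ satisfies
\[
\phi(t)\ge1-\frac{t^2}2,\qquad |\phi(t)|\le\frac{2}{\pi|t|},\qquad \Big|\phi\Big(\frac{k\pi}2\Big)\Big|\ge\frac{4}{\pi^3k^2}\quad\text{for all integers }k\neq0 .
\]
\end{lemma}

\begin{lemma}\label{lem:fejer}
Let $P$ be the spectral projection of $|s_1|$ for an interval, and let $u=e^{i\pi s_1/2}$. For every integer $R\ge1$ there is $F=\sum_{|k|\le R}\alpha_ku^k$, with $\alpha_k\in[-1,1]$, such that $0\le F\le1$ and $\|P-F\|_2\le CR^{-1/2}$.
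\end{lemma}

\subsection{Review of streaming algorithms}

\begin{definition}[Walks]
A walk with $n$ steps is a sequence $w\in\{0,\pm e_1,\pm e_2\}^n$. We identify it with the piecewise linear planar path whose increments are $n^{-1/2}w_1,\dots,n^{-1/2}w_n$.
\end{definition}

The normalisation is the diffusive one, and a walk has length at most $\sqrt n$.

\begin{definition}[Streaming algorithms]
A classical $P$-pass algorithm with $q$ bits reads the input in order, $P$ times, and keeps a state in $\{0,1\}^q$. Each new state is an arbitrary function of the old state, the current increment, the position, the pass and a random string. The random string is independent of the input, has unlimited length and is not counted as memory. The output is a function of the final state and the random string.

A quantum one-pass algorithm with $q$ qubits is defined in the same way, with a state of $q$ qubits, updates given by quantum channels, and a final measurement.

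An algorithm estimates the kernel within $\varepsilon$ if, for every input, its output is within $\varepsilon$ of the kernel with probability at least $2/3$.
\end{definition}

Our lower bounds use the following result.

\begin{theorem}[Arunachalam, Girish and Lifshitz \cite{AGL23}]\label{thm:AGL}
There is $c_0>0$ such that the following holds for all large powers of two $N$. Alice is given $V_1,V_3\in SU(N)$ and Bob is given $V_2,V_4\in SU(N)$, with the promise that $\re\tr(V_1V_2V_3V_4)$ is either at least $0.9$ or at most $0.1$. Every interactive classical protocol with shared randomness that decides which case holds, with error probability at most $1/3$, communicates at least $c_0\sqrt N$ bits.
\end{theorem}

The proof in \cite{AGL23} works with a fixed distribution of inputs, which is why shared randomness is covered.

\section{Random matrix approximation of the rough kernel}\label{sec:GUE}

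Let $A^N=(A^N_1,\dots,A^N_d)$ be independent GUE matrices of size $N$, with entries of variance $1/N$. The estimate below is of a known type. We include a proof because we need a constant that depends on the path only through its length.

\begin{proposition}\label{prop:GUE}
Let $X$ be a continuous path of length at most $L$, and put $f_N=\tr Z^{A^N}(X)$. Then, for all $N$ and all $t>0$,
\[
|\E f_N-K(X)|\le\frac{L^4}{12N^2},\qquad
\mathbb P\big(|\re f_N-\E\re f_N|>t\big)\le2e^{-N^2t^2/(2L^2)} .
\]
\end{proposition}

\begin{proof}
We first bound gradients. Let $A$ be a tuple of Hermitian matrices of size $M$, let $Z=Z^A(X)$, and let $\Sigma$ be a fixed unitary. The differential of $h=\tr(\Sigma Z_{u,v})$ is
\[
dh=\sum_a\tr(D_a\,dA_a),\qquad D_a=i\int_u^vZ_{r,v}\Sigma Z_{u,r}\,dX^a_r .
\]
If $X$ has length $\ell$ on $[u,v]$, Minkowski's inequality gives $\sum_a\Tr(D_a^*D_a)\le M\ell^2$. Hence
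\begin{equation}\label{eq:gradient}
|\nabla h|^2\le\ell^2/M
\end{equation}
for the Hilbert--Schmidt metric. Taking $\Sigma=1$ and $M=N$, Gaussian concentration gives the second assertion.

Now take $M=2N$ and $\Sigma=\operatorname{diag}(1_N,-1_N)$. For $\lambda\in[0,1]$, let the $A_a$ be independent centred Gaussian Hermitian matrices with
\[
\E\,(A_a)_{jk}(A_a)_{lm}=\delta_{jm}\delta_{kl}\,\frac{1+\lambda\Sigma_{jj}\Sigma_{kk}}{M}.
\]
Then $\E\tr Z_{0,T}$ equals $\E f_{2N}$ at $\lambda=0$ and $\E f_N$ at $\lambda=1$. The matrix units $E_{jk}$ satisfy $\sum_{j,k}\Sigma_{jj}\Sigma_{kk}E_{jk}YE_{kj}=\Tr(\Sigma Y)\Sigma$. Gaussian integration by parts therefore yields
\[
\frac{d}{d\lambda}\E\tr Z_{0,T}=-\iint_{u<v}\E\big[\tr(\Sigma Z_{u,v})\,\tr(\Sigma Z_{v,T}Z_{0,u})\big]\,\langle dX_u,dX_v\rangle .
\]
Exchanging the two blocks preserves the law of $A$ and changes the sign of $\Sigma$. So both traces on the right have mean zero.

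The coordinates of $A$ have variance at most $2/M$. By \eqref{eq:gradient} and the Gaussian Poincar\'e inequality, the first trace has second moment at most $2\ell^2/M^2$. The same computation bounds the second moment of the other by $2(L-\ell)^2/M^2$. The expectation in the integrand is thus at most $L^2/(2M^2)$ in absolute value, and
\[
|\E f_N-\E f_{2N}|\le\frac{L^4}{16N^2}.
\]
We sum this bound over $N,2N,4N,\dots$ and use $\E f_N\to K(X)$, which is proved in \cite{CT24}.
\end{proof}

The next corollary gives a rate, for the GUE, in the random-matrix identification of \cite[Appendix B]{CCIT26}.

\begin{corollary}\label{cor:rough}
Suppose that $\omega(0,T)\le\Lambda$ with $\Lambda\ge1$, and let $\varepsilon\in(0,1)$. If $N\ge(2\Lambda/\varepsilon)^C$, then
\[
\big|\E\tr Z^{A^N}(\X)-K(\X)\big|\le\varepsilon .
\]
\end{corollary}

\begin{proof}
Let $r\ge\Lambda$ be an integer. By continuity and superadditivity of $\omega$, there is a partition $\mathcal P$ into at most $r+1$ intervals, each of control at most $\Lambda/r\le1$. Then $X^{\mathcal P}$ has length at most $Cr$, and $\delta(\mathcal P)\le\Lambda^\theta r^{1-\theta}$.

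The moments of $\|A^N\|$ are bounded uniformly in $N$. We apply Lemma~\ref{lem:geodesic} to $A^N$ and to $s$, and Proposition~\ref{prop:GUE} to $X^{\mathcal P}$. This bounds the error by $C\Lambda^\theta r^{1-\theta}+Cr^4N^{-2}$. Since $\theta>1$, both terms are at most $\varepsilon/2$ for suitable $r$ and $N$ polynomial in $\Lambda/\varepsilon$.
\end{proof}

\section{Matrix groups inside the free development}\label{sec:groups}

The previous section approximates the kernel by traces of matrix products. We now go in the opposite direction. We first work with as many coordinate directions as we need, and return to the plane at the end.

\begin{definition}[Axis paths and axis unitaries]
An axis path is a concatenation $Y$ of segments $t_1e_{a_1},\dots,t_ke_{a_k}$. Its size is $\sum_j(1+|t_j|)$. Its development
\[
Z^s(Y)=e^{it_1s_{a_1}}\cdots e^{it_ks_{a_k}}
\]
is called an axis unitary. It has cost at most $\ell$ if the size of $Y$ and all the indices $a_j$ are at most $\ell$.
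\end{definition}

Costs add under products and are unchanged by taking adjoints. The trace of an axis unitary is real. We call a quantity polynomial in $x_1,\dots,x_r\ge1$ if it is at most $(2x_1\cdots x_r)^C$ for an absolute constant $C$.

\subsection{Linear combinations of developments}

Concatenating paths only multiplies developments. The following lemma lets us add them as well, inside an exponential. Its second step is the usual commutator construction of quantum control; see, for example, \cite{Llo95}.

\begin{lemma}\label{lem:linear}
Let $g_1,\dots,g_J$ be axis unitaries of cost at most $\ell\in\mathbb N$, with nonzero traces. Let $c_1,\dots,c_J$ be real, and put
\[
H=\sum_{j=1}^Jc_j(g_j-g_j^*),\qquad W=1+\sum_{j=1}^J\Big|\frac{c_j}{\tau(g_j)}\Big| .
\]
For every $\eta\in(0,1)$ there is an axis unitary $U$, of cost at most $CJ\ell\,W^5\eta^{-4}$, with $\|U-e^H\|_2\le\eta$.
\end{lemma}

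\begin{proof}
Let $b_r=s_{\ell+r}$ for $1\le r\le M$. These variables are free from the $g_j$. Fix $g=g_j$, and put $y_r=b_rg^*b_r-\tau(g)$. By \eqref{eq:moments}, we have $\tau(b_rg^*b_r)=\tau(g)$ and
\[
\tau(b_rgb_r\,b_{r'}g^*b_{r'})=\tau(g)^2\qquad\text{for }r\ne r'.
\]
The $y_r$ are therefore centred and pairwise orthogonal, and $\|y_r\|_2\le4$. Since $gb_rg^*b_r=\tau(g)g+gy_r$, subtracting the adjoint and averaging over $r$ gives
\begin{equation}\label{eq:average}
\Big\|\frac1M\sum_{r=1}^M[gb_rg^*,b_r]-\tau(g)(g-g^*)\Big\|_2\le\frac8{\sqrt M}.
\end{equation}
Put $\gamma_j=c_j/\tau(g_j)$, $h_{jr}=g_jb_rg_j^*$ and
\[
H'=\sum_{j,r}\frac{\gamma_j}{M}[h_{jr},b_r].
\]
We choose $M=\lceil(16W/\eta)^2\rceil$. Then \eqref{eq:duhamel} and \eqref{eq:average} give $\|e^H-e^{H'}\|_2\le\eta/2$.

It remains to approximate $e^{H'}$. For self-adjoint $h,b$ of norm at most $2$, and real $\alpha,\beta$ with $|\alpha|=|\beta|\le1$, Taylor expansion to second order gives
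\begin{equation}\label{eq:commutator}
\big\|e^{i\alpha h}e^{i\beta b}e^{-i\alpha h}e^{-i\beta b}-e^{-\alpha\beta[h,b]}\big\|\le C|\alpha|^3 .
\end{equation}
Let $R\ge W$ be an integer. For each pair $(j,r)$ we use \eqref{eq:commutator} with $h=h_{jr}$, $b=b_r$ and $\alpha\beta=-\gamma_j/(MR)$. Since $e^{i\alpha h_{jr}}=g_je^{i\alpha b_r}g_j^*$, the fourfold product is an axis unitary of size at most $4\ell+8$. Let $U_0$ be the product of these $JM$ unitaries.

Skew-adjoint operators satisfy $\|\prod_ke^{H_k}-e^{\sum_kH_k}\|\le(\sum_k\|H_k\|)^2$. Hence
\[
\|U_0-e^{H'/R}\|\le C\sum_{j,r}\Big(\frac{|\gamma_j|}{MR}\Big)^{3/2}+\Big(\frac{8W}R\Big)^2\le C\Big(\frac WR\Big)^{3/2}.
\]
It follows that $U=U_0^R$ satisfies $\|U-e^{H'}\|\le CW^{3/2}R^{-1/2}$. This is at most $\eta/2$ for $R=\lceil CW^3\eta^{-2}\rceil$. The size of $U$ is at most $JMR(4\ell+8)$, and its indices are at most $\ell+M$.
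\end{proof}

Our first application isolates an off-diagonal corner of $s_2$ in the spectral decomposition of $|s_1|$.

\begin{lemma}\label{lem:corner}
Let $P$ and $Q$ be spectral projections of $|s_1|$ for intervals, and let $h=Ps_2Q+Qs_2P$. For every $t\in\mathbb R$ and $\eta\in(0,1)$ there is an axis unitary $U$, of cost polynomial in $1+|t|$ and $1/\eta$, with $\|U-e^{ith}\|_2\le\eta$.
\end{lemma}

\begin{proof}
Let $F=\sum\alpha_ku^k$ and $G=\sum\beta_lu^l$ be the approximations of $P$ and $Q$ from Lemma~\ref{lem:fejer}, with parameter $R$. Put $\xi=R^{-1/2}$ and
\[
y=F\,\frac{e^{i\xi s_2}-e^{-i\xi s_2}}{2\xi}\,G .
\]
The middle factor has norm at most $2$ and differs from $is_2$ by at most $C\xi^2$ in norm. Hence $\|y-iPs_2Q\|_2\le CR^{-1/2}$, and so $\|(y-y^*)-ih\|_2\le CR^{-1/2}$. For $R=\lceil C(1+|t|)^2\eta^{-2}\rceil$, inequality \eqref{eq:duhamel} gives
\[
\|e^{t(y-y^*)}-e^{ith}\|_2\le\eta/2 .
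\]
On expanding $y$, we find $t(y-y^*)=\sum_jc_j(g_j-g_j^*)$. The coefficients are real, with $|c_j|\le|t|\sqrt R$. The $g_j$ are the $2(2R+1)^2$ axis unitaries $u^ke^{\pm i\xi s_2}u^l$ with $|k|,|l|\le R$, each of cost at most $CR$. By traciality, freeness and Lemma~\ref{lem:phi},
\[
\big|\tau(u^ke^{\pm i\xi s_2}u^l)\big|=\phi(\xi)\,\Big|\phi\Big(\frac{(k+l)\pi}2\Big)\Big|\ge\frac1{CR^2}.
\]
Lemma~\ref{lem:linear}, with accuracy $\eta/2$, completes the proof.
\end{proof}

\subsection{Matrix units}

Fix $m\ge8$. Divide $[0,2]$ into $m$ intervals so that the corresponding spectral projections $P_1,\dots,P_m$ of $|s_1|$ all have trace $1/m$. For $2\le x\le m$, put
\[
h_x=P_xs_2P_1+P_1s_2P_x .
\]
Obtaining matrix units from the polar parts of such corners is an idea of Voiculescu \cite{Voi90}. What we need in addition is that the resulting rotations can be reached by short paths.

\begin{lemma}\label{lem:units}
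The law of $h_x$ is $(1-2/m)\delta_0+(2/m)\mu_m$, where $\mu_m$ is the centred semicircle law of variance $1/m$. Moreover, there is a unital $*$-homomorphism $\Pi:M_m(\mathbb C)\to\mathcal M$ such that $\tau\circ\Pi=\tr$ and
\[
\Pi(E_{x1}-E_{1x})=i\sgn(h_x)\qquad\text{for }2\le x\le m,
\]
where $\sgn(0)=0$.
\end{lemma}

\begin{proof}
The odd moments of $h_x$ vanish, and $\tau(h_x^{2k})=2\tau((P_1s_2P_xs_2)^k)$ for $k\ge1$. We apply \eqref{eq:moments}. Each chord of a non-crossing pairing has an even number of points on either side. So each of the $k+1$ regions contains only copies of $P_1$ or only copies of $P_x$, and contributes $1/m$. Thus
\[
\tau(h_x^{2k})=\frac2m\,\frac{\mathrm{Cat}_k}{m^{k}},
\]
where $\mathrm{Cat}_k$ is the Catalan number. This identifies the law.

The support projection of $h_x$ has trace $2/m$ and is dominated by $P_1+P_x$, so it equals $P_1+P_x$. Consequently the partial isometry $v_x$ in the polar decomposition of $P_xs_2P_1$ satisfies
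\[
v_x^*v_x=P_1,\qquad v_xv_x^*=P_x,\qquad \sgn(h_x)=v_x+v_x^* .
\]
Put $z_1=P_1$ and $z_x=iv_x$ for $x\ge2$. Then $z_x^*z_y=\delta_{xy}P_1$ and $\sum_xz_xz_x^*=1$. Hence $\Pi(E_{xy})=z_xz_y^*$ defines a unital $*$-homomorphism, with $\tau(z_xz_y^*)=\delta_{xy}/m$. Finally, $z_xz_1^*-z_1z_x^*=i(v_x+v_x^*)$.
\end{proof}

\begin{proposition}\label{prop:rotation}
For every $O\in SO(m)$ and $\eta\in(0,1)$ there is an axis unitary $U$, of cost polynomial in $m$ and $1/\eta$, with $\|U-\Pi(O)\|_2\le\eta$.
\end{proposition}

\begin{proof}
Every $O\in SO(m)$ is a product of $m(m-1)/2$ rotations in coordinate planes. A rotation in the $(x,y)$ plane is conjugate, by a quarter turn in the $(1,x)$ plane, to a rotation in the $(1,y)$ plane. So $O$ is a product of at most $2m^2$ rotations $\exp(\vartheta(E_{x1}-E_{1x}))$ with $|\vartheta|\le\pi$. Errors and costs add under products. By Lemma~\ref{lem:units}, it therefore suffices to approximate $e^H$ within $\eta$, at a cost polynomial in $1/\eta$, where
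\[
H=i\vartheta\sgn(h_x).
\]

The partial sums $\frac4\pi\sum_{k\le R,\,k\text{ odd}}k^{-1}\sin(ky)$ approximate $\sgn(y)$ in $L^2[-\pi,\pi]$ with error at most $CR^{-1/2}$, and they vanish at $y=0$. The spectrum of $h_x$ lies in $[-2,2]$. Apart from its atom at $0$, the law of $h_x$ has a density bounded by $2/(\pi\sqrt m)\le1$. Hence, for $R=\lceil C\eta^{-2}\rceil$,
\[
\Big\|H-\sum_{k\le R,\ k\text{ odd}}\frac{2\vartheta}{\pi k}\big(e^{ikh_x}-e^{-ikh_x}\big)\Big\|_2\le\frac\eta3 .
\]
Lemma~\ref{lem:corner} provides axis unitaries $g_k$, of cost polynomial in $1/\eta$, with $\|g_k-e^{ikh_x}\|_2\le\eta/(12R)$. Therefore
\[
\|H-\widetilde H\|_2\le\frac{2\eta}3,\qquad\text{where}\quad\widetilde H=\sum_{k\le R,\ k\text{ odd}}\frac{2\vartheta}{\pi k}(g_k-g_k^*).
\]
The atom of $h_x$ at $0$ gives $\tau(e^{ikh_x})\ge1-4/m\ge1/2$, and so $\tau(g_k)\ge1/4$. We may thus apply Lemma~\ref{lem:linear} a second time, to $\widetilde H$, with $W\le1+8R$ and accuracy $\eta/3$. Together with \eqref{eq:duhamel}, this proves the claim.
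\end{proof}

\subsection{The planar case}

We now remove the extra directions. Let $Y$ be an axis path in $\mathbb R^D$, and let $T\ge2D$. Define a planar axis path $\widehat Y$ by replacing each segment $te_j$ of $Y$ with the three segments
\[
jTe_1,\qquad te_2,\qquad -jTe_1 .
\]
This substitution commutes with concatenation.

\begin{lemma}\label{lem:planar}
If $Y$ has length $L$, then $|K(\widehat Y)-K(Y)|\le2DL/T$.
\end{lemma}

\begin{proof}
Realise $s_1$ and $s_2$ on the full Fock space, with vacuum $\Omega$, as $s_a=l_a+l_a^*$. The creation operators satisfy $l_a^*l_b=\delta_{ab}$ and $l_a^*\Omega=0$, and $\tau$ is the vacuum state. Normal ordering shows that
\[
l_2^*f(s_1)l_2=\tau(f(s_1))\,1,\qquad l_2^*f(s_1)\Omega=0
\]
for polynomials $f$, and hence for all continuous $f$.

Put $V_j=e^{ijTs_1}l_2e^{-ijTs_1}$ for $1\le j\le D$. The three segments that replace $te_j$ have development $\exp(it(V_j+V_j^*))$. Moreover,
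\[
V_j^*\Omega=0,\qquad V_j^*V_k=\phi\big((k-j)T\big)\,e^{i(j-k)Ts_1}.
\]
By Lemma~\ref{lem:phi} and the Schur test, the row $V=(V_1,\dots,V_D)$ satisfies $\|V^*V-1\|\le D/T\le1/2$.

Let $\widetilde V=V(V^*V)^{-1/2}$. Its entries satisfy $\widetilde V_j^*\widetilde V_k=\delta_{jk}$ and $\widetilde V_j^*\Omega=0$. These relations determine all vacuum moments. Hence the operators $\widetilde V_j+\widetilde V_j^*$ have the joint moments of $s_1,\dots,s_D$, and the development of $Y$ along them has vacuum expectation $K(Y)$. Finally,
\[
\|\widetilde V-V\|=\|1-(V^*V)^{1/2}\|\le D/T .
\]
So replacing $V_j$ by $\widetilde V_j$ changes the development of a segment $te_j$ by at most $2|t|D/T$ in norm. Summing over the segments gives the result.
\end{proof}

\begin{theorem}[Simulation of orthogonal groups]\label{thm:simulation}
There is an absolute constant $C$ with the following property. For every $m\ge1$ and $\eta\in(0,1)$ there is a Borel map $\Gamma$, from $SO(m)$ to a finite set of planar axis paths of size at most $(2m/\eta)^C$, such that
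\[
\big|K\big(\Gamma(O_1)*\dots*\Gamma(O_k)\big)-\tr(O_1\cdots O_k)\big|\le k\eta
\]
for all $k\ge1$ and all $O_1,\dots,O_k\in SO(m)$.
\end{theorem}

\begin{proof}
Replacing $O$ by $O\otimes1_8$ if necessary, we may assume that $m\ge8$. Apply Proposition~\ref{prop:rotation}, with accuracy $\eta/4$, to the points of a finite $\eta/4$-net of $SO(m)$ in operator norm. Sending each $O$ to a nearest point of the net, we obtain axis paths $Y(O)$ with
\[
\|Z^s(Y(O))-\Pi(O)\|_2\le\eta/2 .
\]
Their costs are at most an integer $\ell$ that is polynomial in $m$ and $1/\eta$. Since $\Pi$ is multiplicative and preserves the trace,
\[
\big|K\big(Y(O_1)*\dots*Y(O_k)\big)-\tr(O_1\cdots O_k)\big|\le k\eta/2 .
\]
Put $\Gamma(O)=\widehat{Y(O)}$, with $D=\ell$ and $T=4\ell^2/\eta$. The concatenation above has length at most $k\ell$, so Lemma~\ref{lem:planar} adds an error of at most $k\eta/2$. The size of $\Gamma(O)$ is at most $\ell(3+2\ell T)$.
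\end{proof}

\begin{remark}\label{rem:unitary}
The standard embedding $U(N)\subset SO(2N)$ turns $\re\tr$ into $\tr$. So Theorem~\ref{thm:simulation} also simulates the real part of the trace of any product of unitary matrices. With Proposition~\ref{prop:GUE}, this shows that the Schwinger--Dyson kernel and traces of matrix products approximate one another with polynomial overhead.
\end{remark}

\section{Memory complexity of the Schwinger--Dyson kernel}\label{sec:memory}

\subsection{The quantum algorithm}

We recall the trace estimation circuit \cite{KL98,CSTCJ25}. Take a control qubit in the state $(|0\rangle+|1\rangle)/\sqrt2$ and a register $\mathbb C^N$ in the maximally mixed state. When the $j$th increment arrives, with development $Z_j$, apply $Z_j^*$ to the register conditionally on the control being $|1\rangle$. At the end, measure the control in the basis $(|0\rangle\pm|1\rangle)/\sqrt2$. The resulting sign has mean $\re\tr(Z_1Z_2\cdots Z_n)$.

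One run uses $\lceil\log_2N\rceil+1$ qubits. By Chebyshev's inequality, the average of $\lceil3/t^2\rceil$ independent parallel runs is within $t$ of its mean with probability at least $2/3$.

\begin{theorem}[Quantum upper bound]\label{thm:upper}
Let $\varepsilon\in(0,1)$.
\begin{enumerate}
\item[(i)] There is a quantum one-pass algorithm that estimates the kernel of walks with $n$ steps within $\varepsilon$, using $C\varepsilon^{-2}\log(2n/\varepsilon)$ qubits. It does not use the random string.
\item[(ii)] Let $\Lambda\ge1$. There is a quantum one-pass algorithm with $C\varepsilon^{-2}\log(2\Lambda/\varepsilon)$ qubits that does the following. It reads the step-$\kappa$ increments, along any partition $\mathcal P$, of any geometric $p$-rough path with $\omega(0,T)\le\Lambda$, and it estimates $K(\X)$ within $\varepsilon+C\delta(\mathcal P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
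For (i), take $N=\lceil12n/\varepsilon\rceil$ and apply Proposition~\ref{prop:GUE} with $L=\sqrt n$ and $t=\varepsilon/4$. For each walk, the bias is at most $\varepsilon/4$, and a deviation larger than $\varepsilon/4$ has probability at most $2e^{-9n/2}$. There are $5^n$ walks, and $2\cdot5^ne^{-9n/2}<1$. Hence there is a single pair $B$ of Hermitian matrices of size $N$ such that
\[
|\re\tr Z^B(w)-K(w)|\le\varepsilon/2\qquad\text{for every walk $w$ with $n$ steps.}
\]
We run $\lceil12/\varepsilon^2\rceil$ copies of the circuit with these matrices.

For (ii), choose $N$ from Corollary~\ref{cor:rough} with accuracy $\varepsilon/2$. Run $\lceil12/\varepsilon^2\rceil$ copies of the circuit, each with its own GUE tuple taken from the random string. For $Z_j$ use the development of the geodesic associated with the $j$th increment. The outcomes are independent, with mean $\E\re\tr Z^{A^N}(X^{\mathcal P})$. By Lemma~\ref{lem:geodesic} and Corollary~\ref{cor:rough}, this mean is within $\varepsilon/2+C\delta(\mathcal P)$ of $K(\X)$.
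\end{proof}

The term $\delta(\mathcal P)$ tends to zero with the mesh, and the memory in (ii) does not depend on $\mathcal P$.

\begin{remark}
For the kernel of two paths, apply the increments of one path when the control is $|0\rangle$ and those of the other when it is $|1\rangle$. Both paths are read forwards, in any interleaving. The squared maximum mean discrepancy between two empirical measures is a combination of three averages of such kernels. It can therefore be estimated in one pass with the same order of memory, by letting each run choose its pair of paths at random in advance.
\end{remark}

\subsection{Lower bounds}

We combine Theorem~\ref{thm:simulation} with the standard passage from streaming algorithms to communication protocols \cite{AMS99}.

\begin{theorem}[Lower bounds]\label{thm:lower}
There are absolute constants $c>0$ and $n_0$ such that the following hold for all $n\ge n_0$.
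\begin{enumerate}
\item[(i)] Every classical $P$-pass algorithm that estimates the kernel of walks with $n$ steps within $1/3$ uses at least $n^c/P$ bits.
\item[(ii)] Every quantum one-pass algorithm for the same task uses at least $c\log n$ qubits.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:simulation} with $m=2N$ and $\eta=1/100$, and regard $SU(N)$ as a subgroup of $SO(2N)$ as in Remark~\ref{rem:unitary}. The paths $\Gamma(V)$ have size at most $\ell=(400N)^C$. Let $N$ be the largest power of two for which $n\ge(800\ell)^2$. For large $n$, we have $N\ge n^{c_1}$ with an absolute constant $c_1>0$.

Round each segment of $\Gamma(V)$ towards zero, to a multiple of $n^{-1/2}$. There are at most $\ell$ segments and $\|s_a\|=2$, so the development changes by at most $2\ell n^{-1/2}\le1/400$ in norm. The rounded path consists of at most $\ell\sqrt n\le\lfloor n/4\rfloor$ steps. Pad it with zeros to a block $w(V)$ of exactly $\lfloor n/4\rfloor$ steps.

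Given $V_1,\dots,V_4$, let $w$ be the walk $w(V_1)w(V_2)w(V_3)w(V_4)$, followed by zeros up to $n$ steps. Then
\[
\big|K(w)-\re\tr(V_1V_2V_3V_4)\big|\le\frac4{100}+\frac4{400}=\frac1{20}.
\]
Since $1/3+1/20<0.4$, comparing an estimate of $K(w)$ with $1/2$ decides the problem of Theorem~\ref{thm:AGL}. Alice can compute the first and third blocks of $w$, and Bob the second and fourth.

For (i), the players run the algorithm, using their shared randomness as its random string. Each sends the current state to the other at the end of each block. If the algorithm has $q$ bits, they communicate at most $4Pq$ bits. Hence $4Pq\ge c_0\sqrt N$, which gives (i).

For (ii), suppose that the algorithm has $q$ qubits. The density matrices lie in the trace-norm unit ball of a real space of dimension $4^q$. They therefore have a $1/100$-net with at most $300^{4^q}$ points. The players simulate the algorithm classically, and at each of the three changes of player they send the name of a nearest point of the net. Quantum channels contract the trace norm, so the probability of a wrong decision increases by at most $3/100$. A majority vote over a fixed number of independent repetitions restores the error bound $1/3$. Hence $C4^q\ge c_0\sqrt N$, which gives (ii).
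\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} prove \eqref{eq:separation}. They also show that polynomial growth of the matrix dimension, as in Section~\ref{sec:GUE}, cannot be avoided by choosing a better ensemble.

\begin{corollary}\label{cor:dimension}
There is an absolute constant $c'>0$ such that the following holds for large $n$. Let $B$ be a random pair of Hermitian matrices of size $N$, with any law. If
\[
|\E\re\tr Z^B(w)-K(w)|\le1/4
\]
for all walks $w$ with $n$ steps, then $N\ge n^{c'}$.
\end{corollary}

\begin{proof}
Run $432$ copies of the trace estimation circuit, with independent samples of $B$. Their average is within $1/12$ of its mean with probability at least $2/3$, so it estimates the kernel within $1/3$. Theorem~\ref{thm:lower}(ii) gives $432(\lceil\log_2N\rceil+1)\ge c\log n$.
\end{proof}

\begin{remark}
For $d=1$ the kernel equals $\phi(X_T-X_0)$, and a counter with $O(\log n)$ bits suffices. The plane is thus the first dimension in which a separation can occur. For $d\ge2$, Theorem~\ref{thm:lower}(i) covers any method that keeps a finite-precision state, including truncated signatures, randomised signatures, recurrent networks and discretisations of \eqref{eq:SD}. Storing the walk takes $O(n)$ bits, so the classical one-pass memory is $n^{\Theta(1)}$. Its exact exponent remains open, as does an explicit construction of the matrices in Theorem~\ref{thm:upper}(i).
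\end{remark}

\appendix
\section{Technical results on the semicircle law}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
We have $\phi(t)=\int_{-2}^2\cos(tx)\rho(x)\,dx$. The first bound follows from $\cos y\ge1-y^2/2$ and $\tau(s_1^2)=1$. The second follows by integration by parts, because $\rho$ has total variation $2/\pi$.

For the third, put $\nu=k\pi/2$ and
\[
\psi(x)=\frac{1-\cos(\nu(x+2))}{\nu^2}\ge0 .
\]
This function vanishes to second order at $\pm2$. It satisfies $\psi''(x)=(-1)^k\cos(\nu x)$ and $\int_{-2}^2\psi=4/\nu^2$. Also,
\[
\rho''(x)=-\frac2\pi(4-x^2)^{-3/2}\le-\frac1{4\pi}.
\]
We integrate by parts twice. The boundary terms vanish, and we obtain
\[
(-1)^k\phi(\nu)=\int_{-2}^2\rho''\psi\le-\frac1{\pi\nu^2}=-\frac4{\pi^3k^2}.
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fejer}]
Write $P=f(s_1)$, where $f$ is the indicator of a symmetric union of at most two intervals in $[-2,2]$. Extend $f$ with period $4$. Its Fourier coefficients $\hat f_k$ with respect to $e^{ik\pi x/2}$ are real, and they satisfy $|\hat f_k|\le1$ and $|\hat f_k|\le C/|k|$.

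The Fej\'er mean $f_R$, with coefficients $\alpha_k=(1-|k|/(R+1))\hat f_k$ for $|k|\le R$, takes values in $[0,1]$. Put $F=f_R(s_1)$. Since $\rho\le1/\pi$, Parseval's identity gives
\[
\|P-F\|_2^2\le C\sum_{k\ne0}\min\Big(1,\frac{|k|}R\Big)^2\frac1{k^2}\le\frac CR .
\]
\end{proof}

\begin{thebibliography}{GKKRW07}

\bibitem[ACC26]{ACC26} I. Aniceto, T. Cass and S. Crew. Topological recursion and quantum path signatures. arXiv:2608.02861, 2026.

\bibitem[AGL23]{AGL23} S. Arunachalam, U. Girish and N. Lifshitz. One clean qubit suffices for quantum communication advantage. Electronic Colloquium on Computational Complexity, TR23-148, 2023. arXiv:2310.02406.

\bibitem[AMS99]{AMS99} N. Alon, Y. Matias and M. Szegedy. The space complexity of approximating the frequency moments. \emph{J. Comput. System Sci.} 58, 1999.

\bibitem[BBvH23]{BBvH23} A. S. Bandeira, M. T. Boedihardjo and R. van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234, 2023.

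\bibitem[CCIT26]{CCIT26} T. Cass, D. Crisan, A. Iannucci and W. F. Turner. Signature kernel and Schwinger--Dyson kernel equations as two-parameter rough differential equations. arXiv:2605.08844, 2026.

\bibitem[CGP22]{CGP22} B. Collins, A. Guionnet and F. Parraud. On the operator norm of non-commutative polynomials in deterministic matrices and iid GUE matrices. \emph{Camb. J. Math.} 10, 2022.

\bibitem[CGvH24]{CGvH24} C.-F. Chen, J. Garza-Vargas and R. van Handel. A new approach to strong convergence II. The classical ensembles. arXiv:2412.00593, 2024.

\bibitem[CL16]{CL16} I. Chevyrev and T. Lyons. Characteristic functions of measures on geometric rough paths. \emph{Ann. Probab.} 44, 2016.

\bibitem[CSTCJ25]{CSTCJ25} S. Crew, C. Salvi, W. F. Turner, T. Cass and A. Jacquier. Quantum path signatures. arXiv:2508.05103, 2025.

\bibitem[CT24]{CT24} T. Cass and W. F. Turner. Free probability, path developments and signature kernels as universal scaling limits. arXiv:2402.12311, 2024.

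\bibitem[FV10]{FV10} P. K. Friz and N. B. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem[GKKRW07]{GKKRW07} D. Gavinsky, J. Kempe, I. Kerenidis, R. Raz and R. de Wolf. Exponential separations for one-way quantum communication complexity, with applications to cryptography. \emph{STOC}, 2007.

\bibitem[KL98]{KL98} E. Knill and R. Laflamme. Power of one bit of quantum information. \emph{Phys. Rev. Lett.} 81, 1998.

\bibitem[KL21]{KL21} H. Klauck and D. Lim. The power of one clean qubit in communication complexity. \emph{MFCS}, 2021.

\bibitem[KPV24]{KPV24} J. Kallaugher, O. Parekh and N. Voronova. Exponential quantum space advantage for approximating maximum directed cut in the streaming model. \emph{STOC}, 2024.

\bibitem[LCL07]{LCL07} T. Lyons, M. Caruana and T. L\'evy. \emph{Differential Equations Driven by Rough Paths}. Lecture Notes in Mathematics 1908, Springer, 2007.

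\bibitem[LG06]{LG06} F. Le Gall. Exponential separation of quantum and classical online space complexity. \emph{SPAA}, 2006.

\bibitem[LLN23]{LLN23} H. Lou, S. Li and H. Ni. PCF-GAN: generating sequential data via the characteristic function of measures on the path space. \emph{NeurIPS}, 2023.

\bibitem[Llo95]{Llo95} S. Lloyd. Almost any quantum logic gate is universal. \emph{Phys. Rev. Lett.} 75, 1995.

\bibitem[LO17]{LO17} T. Lyons and H. Oberhauser. Sketching the order of events. arXiv:1708.09708, 2017.

\bibitem[NS06]{NS06} A. Nica and R. Speicher. \emph{Lectures on the Combinatorics of Free Probability}. Cambridge University Press, 2006.

\bibitem[Voi90]{Voi90} D. Voiculescu. Circular and semicircular systems and free product factors. In \emph{Operator Algebras, Unitary Representations, Enveloping Algebras, and Invariant Theory}, Progress in Mathematics 92, Birkh\"auser, 1990.

\bibitem[ZZN+26]{Zhao26} H. Zhao, A. Zlokapa, H. Neven, R. Babbush, J. Preskill, J. R. McClean and H.-Y. Huang. Exponential quantum advantage in processing massive classical data. arXiv:2604.07639, 2026.

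\end{thebibliography}
\end{document}
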